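\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}

\title[Tangent bundle of a punctual Hilbert scheme]{Endomorphisms and decomposition of the tangent bundle of a punctual Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sarkar's theorem on the indecomposable summands of $T_{X^{[n]}}$, where $X$ is a smooth complex projective surface and $n\geq 2$. The key step is the formula $\End(T_{X^{[n]}})\cong\CC\oplus\big(H^0(X,T_X)\otimes H^0(X,\Omega_X)\big)$. It reduces the decomposition to linear algebra, in the same way for all surfaces.
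\end{abstract}
\maketitle

\section{Introduction}

All varieties in this note are integral and defined over $\CC$. Let $X$ be a smooth projective surface. By \cite{Fog}, the Hilbert scheme $X^{[n]}$ of its subschemes of length $n$ is a smooth projective variety of dimension $2n$.

Much is known about tensors and vector bundles on $X^{[n]}$. Its vector fields were determined in \cite{Boi}, and homomorphisms between tautological bundles in \cite{Kru}. In \cite{Sta}, the tautological bundle of $T_X$ was identified with a sheaf of logarithmic vector fields on $X^{[n]}$. The indecomposable summands of the tangent bundle itself were found by Sarkar \cite[Theorem 6.1]{Sar}. Our aim is a simpler proof of his theorem, which we state in full. The class $\tilde{\cC}$ is recalled in \S 2.

\begin{lettered}[Sarkar]\label{A}
Let $n\geq 2$, and let $X$ be a smooth projective surface.
\begin{enumerate}
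\item For $X$ abelian, $T_{X^{[n]}}\cong\cO_{X^{[n]}}^{\oplus 2}\oplus\cE$ with $\cE$ indecomposable.
\item For $X$ of class $\tilde{\cC}$, $T_{X^{[n]}}\cong\cO_{X^{[n]}}\oplus\cE$ with $\cE$ indecomposable.
\item For every other $X$, the bundle $T_{X^{[n]}}$ is indecomposable.
\end{enumerate}
In $(1)$ and $(2)$, $\cE=\ker d\pi$ for a smooth morphism $\pi$ from $X^{[n]}$ to an abelian variety.
\end{lettered}

The proof in \cite{Sar} lists the $S_n$-invariant decompositions of $T_{X^n}$, in cases depending on how $T_X$ splits, and then excludes most of them. It uses results on split tangent bundles \cite{Bea2}, vanishing Chern classes \cite{Cat}, zeros of one-forms \cite{PS} and automorphism groups of surfaces \cite{Fon}. It also uses the stability of the tangent bundle of a generalized Kummer variety.

We need none of these, because we work with endomorphisms, which can be subtracted from one another, in place of subbundles. A vector field $v$ and a one-form $\alpha$ on $X$ induce a vector field $v^{[n]}$ and a one-form $\alpha^{[n]}$ on $X^{[n]}$. They define an endomorphism $v^{[n]}\otimes\alpha^{[n]}:\xi\mapsto\alpha^{[n]}(\xi)\,v^{[n]}$. These endomorphisms and the identity span all the others.

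\begin{lettered}\label{B}
For every smooth projective surface $X$ and every $n\geq 2$, the linear map
\[
\CC\oplus\big(H^0(X,T_X)\otimes H^0(X,\Omega_X)\big)\longrightarrow\End(T_{X^{[n]}})
\]
sending $(\lambda,v\otimes\alpha)$ to $\lambda\,\id+v^{[n]}\otimes\alpha^{[n]}$ is bijective. In particular, $T_{X^{[n]}}$ is simple if and only if $H^0(X,T_X)=0$ or $H^0(X,\Omega_X)=0$.
\end{lettered}

Here is the idea. By the K\"unneth formula, an endomorphism of $T_{X^{[n]}}$ becomes on $X^n$ a matrix with one diagonal entry and one off-diagonal entry, each repeated. The off-diagonal entry can be subtracted off. The diagonal entry is then a scalar, since otherwise a pole appears when two points collide. Theorem \ref{A} follows because, once a trivial summand is removed, every endomorphism is a scalar plus an element of square zero.

Several ideas come from earlier work. The passage to $X^n$, the slope coordinate near a collision, and the sum map $\pi$ all appear in \cite{Sar}. Our Lemma \ref{collision} takes the place of the fibre dimension estimate in \cite[Theorem 5.1]{Sar}. Theorem \ref{B} has the same shape as Krug's formula for tautological bundles \cite{Kru}, which for $T_X$ has $\End(T_X)$ where we have $\CC$. Bansal, Sarkar and Vats \cite{BSV} obtained a similar description for the tangent bundle of Quot schemes on curves. The arguments of \S 3 are classical in nature: compare the Nishi--Matsumura theorem \cite{Bri} and the suspensions of \cite{AMN}.

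In \S 3 we identify the exceptional surfaces. Theorem \ref{B} is proved in \S 4 and Theorem \ref{A} in \S 5, without using any result of \cite{Sar}. In \S 6 we recall Sarkar's application to products of Hilbert schemes. His results on symmetric powers, and on abelian varieties of higher dimension, are not treated here.

\section{Notations and conventions}

\begin{itemize}
\item From now on $X$ is a smooth projective surface and $n\geq 2$. On projective varieties we identify algebraic and holomorphic objects. A nonzero vector bundle is \emph{indecomposable} if it has no direct summand other than $0$ and itself, and \emph{simple} if all its endomorphisms are scalars.

\item Consider quotients $(D\times Y)/G$, where $D$ is an elliptic curve, $Y$ is a smooth projective curve, and $G$ is a finite group of translations of $D$ that also acts on $Y$. Such a quotient is of \emph{class $\cC$} if $g(Y)\geq 2$, and \emph{bielliptic} if $g(Y)=1$ and $Y/G\cong\PP^1$. As in \cite{Sar}, the \emph{class $\tilde{\cC}$} consists of these two kinds of surfaces, together with the $\PP^1$-bundles over elliptic curves whose tangent bundle is a sum of two line bundles. None of them is abelian, since each has Kodaira dimension $1$ or irregularity $1$.

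\item For $v\in H^0(X,T_X)$ and $\alpha\in H^0(X,\Omega_X)$, the function $\alpha(v)$ is constant. We write $e(X)$ for the rank of this pairing, and put
\[
N=\{v\in H^0(X,T_X)\mid \alpha(v)=0\text{ for all }\alpha\in H^0(X,\Omega_X)\}.
\]
Thus $N$ has codimension $e(X)$.

\item The tangent bundle of an abelian variety $F$ is identified with $\Lie F\otimes\cO_F$. For a morphism $f:X\to F$ and $v\in H^0(X,T_X)$, the map $df(v):X\to\Lie F$ is constant, and we regard it as an element of $\Lie F$. We fix an Albanese map $a:X\to\Alb X$. Then $\Lie(\Alb X)=H^0(X,\Omega_X)^*$, and $da(v)$ is the functional $\alpha\mapsto\alpha(v)$.

\item Let $\pr_i:X^n\to X$ be the projections, and $U\subset X^n$ the set of tuples of distinct points. The natural map $\rho:U\to X^{[n]}$ is \'etale and $S_n$-invariant, with dense image. We use $d\rho$ to identify $\rho^*T_{X^{[n]}}$ with $\bigoplus_i\pr_i^*T_X|_U$.

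\item The flow of $v\in H^0(X,T_X)$ acts on $X^{[n]}$, and its generator is denoted by $v^{[n]}$. For $f:X\to F$ as above, the Hilbert--Chow morphism gives a morphism $\Sigma f:X^{[n]}\to F$, sending a subscheme with cycle $x_1+\dots+x_n$ to $\sum_if(x_i)$. Each $\alpha\in H^0(X,\Omega_X)$ is $a^*\omega$ for a unique one-form $\omega$ on $\Alb X$, and we set $\alpha^{[n]}=(\Sigma a)^*\omega$. On $U$ we have
\begin{equation}\label{lifts}
\rho^*v^{[n]}=(v(x_1),\dots,v(x_n)),\qquad \rho^*\alpha^{[n]}=\sum_i\pr_i^*\alpha .
\end{equation}
The following identities therefore hold on $\rho(U)$, and so on all of $X^{[n]}$:
\begin{equation}\label{pairing}
\alpha^{[n]}(v^{[n]})=n\,\alpha(v),\qquad d(\Sigma f)(v^{[n]})=n\,df(v).
\end{equation}
\end{itemize}

\section{Trivial summands of the tangent bundle of a surface}

This section matches the three cases of Theorem \ref{A} with the values of $e(X)$. The result contains \cite[Theorem 3.2]{Sar}.

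\begin{theorem}\label{surfaces}
We have $e(X)=2$ if $X$ is abelian, $e(X)=1$ if $X$ is of class $\tilde{\cC}$, and $e(X)=0$ otherwise.
\end{theorem}

We begin with a lemma, which is used again in \S 5.

\begin{lemma}\label{map}
There is a morphism $p:X\to F$ to an abelian variety such that $dp:H^0(X,T_X)\to\Lie F$ is surjective with kernel $N$. In particular, $p$ is smooth and $\dim F=e(X)$.
\end{lemma}

\begin{proof}
The group $\Aut^0(X)$ is a connected algebraic group with Lie algebra $H^0(X,T_X)$, see \cite{MO}. Being connected, it acts trivially on $H^0(X,\Omega_X)\subset H^1(X,\CC)$. So for $g\in\Aut^0(X)$, the map $a\circ g-a$ has zero differential, and is a constant $h(g)$. This defines a homomorphism of algebraic groups $h:\Aut^0(X)\to\Alb X$, whose differential is $v\mapsto da(v)$ and has kernel $N$.

The image of $h$ is an abelian subvariety. By Poincar\'e's reducibility theorem \cite[\S 19]{Mum}, some homomorphism $\Alb X\to F$ of abelian varieties restricts to an isogeny from this image onto $F$. Let $p$ be its composite with $a$.
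\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Take $p$ as in Lemma \ref{map}. Since $p$ is smooth, $e(X)\leq 2$. If $e(X)=2$, then $X$ is a finite \'etale cover of $F$, hence abelian. Conversely, an abelian surface has trivial tangent bundle, so $e(X)=2$.

Suppose $e(X)=1$. Write $F=\CC/\Lambda_0$, and choose $v$ with $dp(v)=1$. Its flow $\phi_t$ satisfies $p(\phi_t(x))=p(x)+t$. So $\Lambda_0$ permutes the finitely many components of the smooth curve $p^{-1}(0)$. Let $Y$ be one of them. Its stabilizer $\Lambda\subset\Lambda_0$ is a lattice. The map
\[
\CC\times Y\to X,\qquad (t,y)\mapsto\phi_t(y),
\]
is a local biholomorphism, as $v$ is transverse to $Y$. Its nonempty fibres are the orbits of the action $\lambda\cdot(t,y)=(t+\lambda,\phi_{-\lambda}(y))$ of $\Lambda$. The quotient is compact and $X$ is connected, so $X\cong(\CC\times Y)/\Lambda$. We check that $X$ is of class $\tilde{\cC}$.
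\begin{itemize}
\item If $g(Y)=0$, then $X$ is a $\PP^1$-bundle over $\CC/\Lambda$, and $T_X=\cO_Xv\oplus\ker dp$.
\item If $g(Y)=1$, a subgroup of finite index in $\Lambda$ acts on $Y$ by translations. So a complex torus is a finite \'etale cover of $X$, and $K_X$ is torsion. A minimal surface of Kodaira dimension $0$ and positive irregularity is abelian or bielliptic \cite[Theorem VIII.2]{Bea1}. As $e(X)=1$, $X$ is bielliptic.
\item If $g(Y)\geq 2$, the kernel $\Lambda'$ of $\Lambda\to\Aut(Y)$ has finite index. So $X=(D\times Y)/G$ with $D=\CC/\Lambda'$ and $G=\Lambda/\Lambda'$, which is of class $\cC$.
\end{itemize}

Finally, let $X$ be of class $\tilde{\cC}$. As $X$ is not abelian, it is enough to find $v$ and $\alpha$ with $\alpha(v)=1$. If $X=(D\times Y)/G$, the invariant vector field and one-form of $D$ descend to $X$. Otherwise $X$ is a $\PP^1$-bundle $r:X\to B$ over an elliptic curve, and $T_X=L\oplus M$. The degrees of $L$ and $M$ on a fibre add up to $2$, so we may assume that $M$ has degree at most $1$ on the fibres. Since $T_{X/B}$ has degree $2$ on the fibres, the projection $T_{X/B}\to M$ vanishes. Hence $T_{X/B}=L$ and $M\cong r^*T_B\cong\cO_X$. The inclusion of this trivial summand and the projection onto it give $v$ and $\alpha$.
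\end{proof}

\section{Endomorphisms of $T_{X^{[n]}}$}

We now prove Theorem \ref{B}. The only local computation is the following.

\begin{lemma}\label{collision}
Let $\Phi\in\End(T_{X^{[n]}})$ and $A\in\End(T_X)$ satisfy $\rho^*\Phi=\bigoplus_i\pr_i^*A$ on $U$. Then $A\in\CC\cdot\id$.
\end{lemma}

\begin{proof}
Let $\xi$ be a nonzero tangent vector at a point $x\in X$. Choose holomorphic coordinates $(z,w)$ centred at $x$, on a small neighbourhood $W$, with $\partial_z=\xi$ at $x$. Let $c(z)$ be the value of $dw(A\partial_z)$ at $(z,0)$. We show that $c(0)=0$.

Fix distinct points $x_3,\dots,x_n$ outside $\overline W$. The subschemes
\[
\gamma(t)=\{w=0,\ z^2=t\}\sqcup\{x_3,\dots,x_n\},\qquad |t|\ll 1,
\]
form a flat family, so $\gamma$ is a holomorphic disc in $X^{[n]}$. For $Z$ near $\gamma(0)$, the algebras $H^0(\cO_{Z\cap W})$ form a holomorphic vector bundle of rank $2$. The sections $1,z$ are a basis at $\gamma(0)$, hence nearby. So $w=b(Z)+m(Z)z$ on $Z\cap W$, for holomorphic functions $b,m$ defined near $\gamma(0)$. When $Z\cap W$ consists of two points $(z_1,w_1)$ and $(z_2,w_2)$, we have
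\[
m=\frac{w_1-w_2}{z_1-z_2}.
\]
For small $s\neq 0$, the point $\gamma(s^2)$ is the image under $\rho$ of $((s,0),(-s,0),x_3,\dots,x_n)$. At this point,
\[
\gamma'(s^2)=\frac{1}{2s}(\partial_z,-\partial_z,0,\dots,0),\qquad dm=\frac{dw_1-dw_2}{2s}.
\]
Therefore
\[
dm\big(\Phi\,\gamma'(s^2)\big)=\frac{c(s)+c(-s)}{4s^2}.
\]
The left side is holomorphic at $s=0$, so $c(0)=0$. This says that $A\xi\in\CC\xi$.

Thus every nonzero tangent vector is an eigenvector of $A$. So $A$ is multiplication by a holomorphic function on $X$, which must be constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Phi\in\End(T_{X^{[n]}})$. The complement of $U$ in $X^n$ has codimension $2$, so $\rho^*\Phi$ extends to an $S_n$-equivariant endomorphism of $\bigoplus_i\pr_i^*T_X$. By the K\"unneth formula, its $(i,j)$ entry lies in
\[
H^0(X^n,\pr_i^*T_X\otimes\pr_j^*\Omega_X)=
\begin{cases}
\End(T_X)&\text{if }i=j,\\
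H^0(X,T_X)\otimes H^0(X,\Omega_X)&\text{if }i\neq j.
\end{cases}
\]
By equivariance, the diagonal entries are all equal, and the off-diagonal entries are all equal to one tensor $\beta(\Phi)$. We get a linear map
\[
\beta:\End(T_{X^{[n]}})\to H^0(X,T_X)\otimes H^0(X,\Omega_X).
\]
By Lemma \ref{collision} and the density of $\rho(U)$, its kernel is $\CC\cdot\id$. By \eqref{lifts}, $\beta(v^{[n]}\otimes\alpha^{[n]})=v\otimes\alpha$. So $v\otimes\alpha\mapsto v^{[n]}\otimes\alpha^{[n]}$ is a section of $\beta$, and the theorem follows.
\end{proof}

\section{Decomposition of $T_{X^{[n]}}$}

By Theorem \ref{surfaces}, the next statement implies all parts of Theorem \ref{A}. When $e(X)=0$, the variety $F$ is a point and $\cE=T_{X^{[n]}}$.

\begin{theorem}\label{main}
Let $p:X\to F$ be as in Lemma \ref{map}. Then $\pi=\Sigma p:X^{[n]}\to F$ is smooth, $\cE=\ker d\pi$ is indecomposable, and
\[
T_{X^{[n]}}\cong\cO_{X^{[n]}}^{\oplus e(X)}\oplus\cE.
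\]
\end{theorem}

\begin{proof}
Write $H^0(X,T_X)=V\oplus N$, so that $dp:V\to\Lie F$ is bijective. By \eqref{pairing}, the composite
\[
V\otimes\cO_{X^{[n]}}\xrightarrow{\ v\mapsto v^{[n]}\ }T_{X^{[n]}}\xrightarrow{\ d\pi\ }\Lie F\otimes\cO_{X^{[n]}}
\]
is $n\,dp$, hence an isomorphism. So $\pi$ is smooth and $T_{X^{[n]}}=(V\otimes\cO_{X^{[n]}})\oplus\cE$, with $\cE$ of rank $2n-e(X)>0$. Let $P$ be the projection onto $\cE$. It kills $v^{[n]}$ for $v\in V$. It fixes $v^{[n]}$ for $v\in N$, since then $d\pi(v^{[n]})=0$.

Let $\psi\in\End(\cE)$. Theorem \ref{B} gives
\[
\psi P=\lambda\,\id+\sum_kv_k^{[n]}\otimes\alpha_k^{[n]},
\]
and by bilinearity we may take each $v_k$ in $V$ or in $N$. Composing with $P$ on the left and restricting to $\cE$, we obtain
\[
\psi-\lambda\,\id=\sum_{k:\,v_k\in N}v_k^{[n]}\otimes\alpha_k^{[n]}\big|_{\cE}.
\]
For $v_k\in N$ and any $l$, \eqref{pairing} gives $\alpha_l^{[n]}(v_k^{[n]})=0$. Hence $(\psi-\lambda\,\id)^2=0$, and $\lambda$ is the only eigenvalue of $\psi$. A projection onto a proper nonzero summand of $\cE$ would have the two eigenvalues $0$ and $1$. So $\cE$ is indecomposable.
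\end{proof}

\section{Products of Hilbert schemes}

For completeness we recall how \cite[Theorem B]{Sar} follows. It is the conjecture of \cite{DMP} for connected surfaces, and the deduction is Sarkar's.

\begin{theorem}
For positive integers $a_1,\dots,a_r$, the isomorphism class of $M=\prod_iX^{[a_i]}$ determines the multiset $\{a_1,\dots,a_r\}$.
\end{theorem}

\begin{proof}
Put $e=e(X)$. An indecomposable bundle on a factor stays indecomposable when pulled back to $M$, as one sees by restricting to a section of the projection. By Theorem \ref{main}, a factor $X^{[k]}$ with $k\geq 2$ contributes to $T_M$ one indecomposable summand of rank $2k-e\geq 4-e\geq 2$, and $e$ line bundles. A factor $X$ contributes only summands of rank less than $4-e$: this is clear if $e\leq 1$, and $T_X$ is trivial if $e=2$.

The indecomposable summands of a vector bundle on a projective variety are unique up to isomorphism and order \cite[Theorem 3]{Ati}. So $M$ determines the multiplicity of each $k\geq 2$ among the $a_i$. The multiplicity of $1$ is then read off from $\dim M=2\sum_ia_i$.
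\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN} J. Amor\'os, M. Manjar\'in and M. Nicolau, \emph{Deformations of K\"ahler manifolds with nonvanishing holomorphic vector fields}, J. Eur. Math. Soc. 14 (2012), 997--1040.

\bibitem{Ati} M. F. Atiyah, \emph{On the Krull--Schmidt theorem with application to sheaves}, Bull. Soc. Math. France 84 (1956), 307--317.

\bibitem{BSV} A. Bansal, S. Sarkar and S. Vats, \emph{Tangent bundles of Quot schemes of vector bundles on curves}, arXiv:2609.21287 (2026).

\bibitem{Bea1} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

\bibitem{Bea2} A. Beauville, \emph{Complex manifolds with split tangent bundle}, in: Complex analysis and algebraic geometry, de Gruyter, 2000, 61--70.

\bibitem{Boi} S. Boissi\`ere, \emph{Automorphismes naturels de l'espace de Douady de points sur une surface}, Canad. J. Math. 64 (2012), 3--23.

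\bibitem{Bri} M. Brion, \emph{Some basic results on actions of nonaffine algebraic groups}, in: Symmetry and spaces, Progr. Math. 278, Birkh\"auser, 2010, 1--20.

\bibitem{Cat} F. Catanese, \emph{Manifolds with trivial Chern classes I: hyperelliptic manifolds and a question by Severi}, arXiv:2206.02646 (2022).

\bibitem{DMP} A. Dey, A. Mukherjee and A. Pahari, \emph{On the classification of products of Hilbert schemes of points over a surface}, arXiv:2604.01374 (2026). The current version is by Mukherjee and Pahari.

\bibitem{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem{Fon} P. Fong, \emph{Connected algebraic groups acting on algebraic surfaces}, Ann. Inst. Fourier 74 (2024), 545--587.

\bibitem{Kru} A. Krug, \emph{Extension groups of tautological sheaves on Hilbert schemes}, J. Algebraic Geom. 23 (2014), 571--598.

\bibitem{MO} H. Matsumura and F. Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. 4 (1967), 1--25.

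\bibitem{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{PS} M. Popa and C. Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. 179 (2014), 1109--1120.

\bibitem{Sar} S. Sarkar, \emph{Tangent bundle of punctual Hilbert scheme of a surface, and a conjecture of Dey-Mukherjee-Pahari}, arXiv:2604.15098 (2026).

\bibitem{Sta} D. Stapleton, \emph{Geometry and stability of tautological bundles on Hilbert schemes of points}, Algebra Number Theory 10 (2016), 1173--1190.

\end{thebibliography}

\end{document}
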